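\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\crit}{\operatorname{crit}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
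\newtheorem{corollary}{Corollary}

\begin{document}

\title{Minimax posterior contraction for inverse problems\\ with composition structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for recovering a composition of H\"older functions from indirect observations, under the usual condition on the widths of the layers. The result covers linear operators that smooth by a fixed number of derivatives, the estimation of derivatives, and the steady-state Schr\"odinger equation. In contrast to regression, the rate can be polynomially slower than that of every single layer. For linear problems in white noise, a sum of conditioned deep Gaussian processes, one for each frequency band, yields a posterior that attains this rate adaptively and without logarithmic factors.
\end{abstract}

\paragraph{Keywords:} inverse problems; composite functions; minimax rates; deep Gaussian processes; posterior contraction; metric entropy.

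\textbf{MSC 2020:} Primary: 62G20, 62C20; Secondary: 62G08, 65J22, 41A46.

\section{Introduction}

In a statistical inverse problem with Gaussian white noise, the data are
\begin{align}\label{eq.model}
    Y=Af^*+n^{-1/2}\,\mathbb{W},
\end{align}
where $f^*$ is an unknown function on $\mX=[0,1]^d$, $A$ is a known linear map from $L^2(\mX)$ into a Hilbert space $\bbH$, and $\mathbb{W}$ is the isonormal process on $\bbH$. The operator smooths by $s\geq 0$ derivatives, in the sense that
\begin{align}\label{eq.smoothing}
    C_A^{-1}\|f\|_{H^{-s}}\leq \|Af\|_{\bbH}\leq C_A\|f\|_{H^{-s}}\quad\text{for all } f\in L^2(\mX).
\end{align}
Errors are measured in the Sobolev norm $H^m$, $m\geq 0$. Deconvolution and tomography are of this form, and the case $s=0<m$ is the estimation of derivatives. If $f^*$ is only known to be $\beta$-smooth, the minimax rate is $n^{-(\beta-m)/(2\beta+2s+d)}$, see \cite{Stone,Donoho,CHR}. We ask what becomes of this rate when $f^*=h_q\circ\dots\circ h_0$, where each component of $h_i$ is $\beta_i$-smooth and depends on $t_i$ variables.

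For direct observations and $L^2$-loss, the answer is given in \cite{SH}: if all $\beta_i\geq1$ and no layer adds dimensions, the rate is that of the hardest layer, $\max_i n^{-\beta_i/(2\beta_i+t_i)}$. See \cite{JLT,BB,KL} for related classes. Gaussian process priors fall short of this rate \cite{GRS}. Finocchio and Schmidt-Hieber \cite{FSH} showed that deep Gaussian process (DGP) priors attain it up to logarithmic factors, and \cite{CR} later gave a different construction. The idea in \cite{FSH} is to condition each layer on a set of regular paths. A deterministic perturbation bound for compositions then controls both the entropy and the prior mass, and a hyperprior that penalizes each structure by its own complexity provides adaptation.

Less is known for inverse problems. Additive signals are treated in \cite{HBD}. The closest work is that of Abraham and Deo \cite{AD}, who adapt the prior of \cite{FSH} to elliptic inverse problems. They obtain the regression rate for the prediction error and convert it into a rate for the parameter by a stability estimate. This route makes no use of the smoothing of the forward map in the first step, and uses only the global regularity of $f^*$ in the second. To our knowledge, the minimax rate over general composition classes has remained open as soon as $s>0$ or $m>0$.

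The main contribution of this article is to determine that rate, up to constants. If all $\beta_i\geq 1$, it equals
\begin{align}\label{eq.rate_intro}
    \max_{i=0,\dots,q} n^{-\frac{\beta_i-m}{2\beta_i+2s+D_i}},\qquad D_i=\max\Big\{t_i,\ \frac{t_0}{\beta_0},\dots,\frac{t_{i-1}}{\beta_{i-1}}\Big\}.
\end{align}
The formula for arbitrary positive $\beta_i$ is \eqref{eq.rate}. One might have expected $D_i=t_i$, but this is false in general. A rough layer can carry the unknown details of an earlier, smoother layer to high frequencies, where the operator damps them. For every $s>0$, the rate is polynomially faster than what the regression rate and interpolation give.

The upper bound is obtained by applying the idea of \cite{FSH} to one frequency band at a time. This requires a new perturbation bound, which describes how a change in one layer affects a given band of the composition. For the continuity of composition in H\"older norms we refer to \cite{LO}. Priors with independent blocks have been used for classical smoothness classes in \cite{HRS,GZ}. Our lower bound perturbs an inner function underneath a rapidly varying outer function. A device of this kind appears in \cite{JLT}, for direct observations and the supremum norm.

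Section~\ref{sec.model} introduces the function classes and the perturbation bound. The prior is built in Section~\ref{sec.prior} and its contraction rate is stated in Section~\ref{sec.main}. Section~\ref{sec.optimal} contains the matching lower bound. Section~\ref{sec.examples} treats examples, including random design and the Schr\"odinger equation, and Section~\ref{sec.discussion} discusses the results and their limits. Proofs are collected in the appendix.

\textit{Notation:} For $\sigma\geq0$, $H^\sigma$ is the space of restrictions to $\mX$ of functions in $H^\sigma(\R^d)$. The dual norm $\|f\|_{H^{-\sigma}}$ equals the $H^{-\sigma}(\R^d)$-norm of the extension of $f$ by zero. For $\beta>0$ and $l=\lceil\beta\rceil-1$, the norm $\|g\|_{C^\beta}$ is the maximum of the supremum norms of the partial derivatives of order at most $l$ and of the $(\beta-l)$-H\"older constants of those of order $l$. Norms of vector-valued maps are maxima over components. Covering numbers are denoted by $\mN$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may depend on the function class, on $s$, $m$, $C_A$ and on the fixed ingredients of the prior. They never depend on $n$, on the band, or on the individual function.

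\section{Composition structure on the signal}\label{sec.model}

Fix a positive integer $\beta_+$, which may be arbitrarily large. A composition structure is a tuple $\eta=(q,\bd,\bt,\bbeta)$ of a depth $q\geq0$, widths $d_0=d,d_1,\dots,d_q,d_{q+1}=1$, in-degrees $1\leq t_i\leq d_i$ and smoothness indices $0<\beta_i\leq\beta_+$. Following \cite{SH,FSH}, let $\mF(\eta,K)$ be the class of all
\begin{align}\label{eq.class}
    f=h_q\circ\dots\circ h_0,\qquad h_i:[0,1]^{d_i}\to[0,1]^{d_{i+1}},\qquad \|h_i\|_{C^{\beta_i}}\leq K,
\end{align}
such that each component of $h_i$ depends on at most $t_i$ coordinates. The collection $\mS$ of these sets of active coordinates is not prescribed.

It is convenient to remove the restriction on the ranges. Let $\overline\mF(\eta,K)$ be defined in the same way, but with layers $h_i:\R^{d_i}\to\R^{d_{i+1}}$ that are $2\pi$-periodic in each variable, and with $f$ restricted to $\mX$. Extending each component gives $\mF(\eta,K)\subseteq\overline\mF(\eta,CK)$. For $N\geq1$, we say that $f$ and $\wt f$ are \emph{$N$-close in} $\overline\mF(\eta,K)$ if they have representations in this class with
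\begin{align*}
    \|h_i-\wt h_i\|_\infty\leq KN^{-\beta_i/t_i},\qquad i=0,\dots,q.
\end{align*}
This is the accuracy to which all layers can be described with a multiple of $N$ bits.

Put $a_i=\prod_{\ell<i}(\beta_\ell\wedge1)$, $\alpha_i=\prod_{\ell>i}(\beta_\ell\wedge 1)$ and $a=a_{q+1}$. The effective smoothness and the effective dimension of layer $i$ are
\begin{align}\label{eq.effective}
    \gamma_i:=a_i\beta_i\alpha_i=a(\beta_i\vee1),\qquad D_i:=\max\Big\{a_it_i,\ \max_{k<i}\frac{a_kt_k}{\beta_k\vee1}\Big\},
\end{align}
with $D_0=t_0$. We also write
\begin{align*}
    \gamma:=\min_i\gamma_i,\qquad p(\kappa):=\max_i\frac{D_i}{\gamma_i-\kappa}\quad\text{for } 0\leq\kappa<\gamma.
\end{align*}
The number $\gamma$ is the global H\"older smoothness of the class. Since
\begin{align}\label{eq.identity}
    \frac{a_kt_k}{\beta_k\vee1}=\frac{at_k}{\beta_k\alpha_k}
\end{align}
and $\gamma_i\geq a$, we have $p(0)=\max_i t_i/(\beta_i\alpha_i)$. The regression rate of \cite{SH} is thus $n^{-1/(2+p(0))}$.

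Frequencies will be measured with splines. Fix an integer $r\geq\max(2\beta_+^3,s)$. For $j\geq0$, let $V_j$ be the space of tensor product splines on $\mX$ of coordinate degree $r$ with simple knots in $2^{-j}\Z$, and let $V_{-1}=\{0\}$. Define
\begin{align*}
    E_j(u):=\inf_{v\in V_{j-1}}\|u-v\|_{L^2},\qquad j\geq0.
\end{align*}
The spaces are nested and have the following standard properties \cite{Schumaker}. For $0\leq\sigma\leq r$ and $v\in V_j$,
\begin{align}\label{eq.JB}
    E_j(u)\lesssim 2^{-j\sigma}\|u\|_{H^\sigma},\qquad \|v\|_{H^\sigma}\lesssim 2^{j\sigma}\|v\|_{L^2}.
\end{align}
Moreover, for $j\geq1$, quasi-interpolation gives
\begin{align}\label{eq.local}
    E_j(u)\lesssim\sup_B\ \inf_{\deg P\leq r}\|u-P\|_{L^\infty(B)},
\end{align}
where $P$ is a polynomial and $B$ ranges over the cubes in $\mX$ of side at most $C2^{-j}$.

\begin{lemma}\label{lem.stability}
Let $0<\kappa<\gamma$ and let $\eps>0$ be sufficiently small. If $f$ and $\wt f$ are $N$-close in $\overline\mF(\eta,K)$, then, for all $j\geq 0$,
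\begin{align}\label{eq.stab_basic}
    E_j(f)\lesssim2^{-j\gamma},\qquad\|f-\wt f\|_\infty\lesssim N^{-1/p(0)},
\end{align}
and
\begin{align}\label{eq.stab}
    E_j(f-\wt f)\lesssim\omega_j(N):=2^{-j\kappa}N^{-1/p(\kappa)}\sum_{i=0}^q2^{-\eps|j-(\log_2N)/D_i|}.
\end{align}
\end{lemma}

The supremum norm bound is the one used for regression, see Lemma~3 in \cite{SH}. The new statement is \eqref{eq.stab}. Its last factor shows that only the frequencies $2^j\asymp N^{1/D_i}$ are critical, and this is what keeps logarithms out of our rates.

\section{Multiscale deep Gaussian process priors}\label{sec.prior}

The first steps of the construction follow the scheme of \cite{FSH}. The difference is that each frequency band receives its own DGP and its own hyperprior. Throughout, $n\geq3$ is an integer and
\begin{align*}
    J:=\lceil\log^2n\rceil,\qquad\tau:=\log^3n.
\end{align*}

\textbf{Step 0. Gaussian processes.} Let $\mT_L^t$ be the space of real trigonometric polynomials on $\R^t$ with frequencies in $\Z^t\cap[-L,L]^t$, equipped with the $L^2$ inner product of the uniform distribution on $[0,2\pi]^t$. Let $W_L^t$ be the standard Gaussian element of this space.

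\textbf{Step 1. Conditioning and composition.} A model $M=(q,\bd,\bt,\mS,\bbeta,K,N)$ consists of a structure, active sets, a radius and a budget $N$. Draw the components of layer $i$ independently from the law of
\begin{align*}
    W_{N^{1/t_i}}^{t_i}\quad\text{conditioned on}\quad\big\|W_{N^{1/t_i}}^{t_i}\big\|_{C^{\beta_i}}\leq K,
\end{align*}
and let them act on the coordinates specified by $\mS$. The layers are independent, and $G^M$ denotes their composition, restricted to $\mX$.

A distribution $\nu$ on models is obtained as follows. Draw $(q,\bd,\bt,\mS)$ from a fixed distribution that charges every possible value. Then draw $K$, $N$ and the numbers $n\beta_i/\beta_+$ independently and uniformly from $\{1,\dots,n\}$.

\textbf{Step 2. Frequency bands and their hyperpriors.} Let $P_j$ be the orthogonal projection onto $V_j$ for the inner product $\langle Au,Av\rangle_\bbH$, and set $Q_j:=P_j-P_{j-1}$. Then $AQ_ju$ is the orthogonal projection of $Au$ onto $\bbH_j:=AV_j\ominus AV_{j-1}$.

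Let $\Psi_j(M)$ be the smallest positive integer $\Psi$ such that the possible values of $AQ_jG^M$ are covered by at most $e^\Psi$ closed balls in $\bbH_j$ of radius $\sqrt{\Psi/n}$. It is finite because these values form a bounded set. Put
\begin{align}\label{eq.weights}
    \pi_j(M):=\nu(M)^2e^{-\Psi_j(M)-\tau}.
\end{align}
With probability $\pi_j(M)$, let $G_j$ be a draw of $G^M$. With the remaining probability, let $G_j=0$.

\textbf{Step 3. The prior.} For independent $G_0,\dots,G_J$, the prior $\Pi$ is the law of
\begin{align}\label{eq.prior}
    f=\sum_{j=0}^JQ_jG_j.
\end{align}

\noindent
\textbf{Properties of the prior.} The prior depends on $n$, $A$ and $\beta_+$, but not on the class containing $f^*$ or on the loss. The spaces $\bbH_j$ are orthogonal, so the bands remain independent under the posterior. The next lemma shows that the $Q_j$ behave like frequency projections, although $A$ is not assumed to be diagonal in any particular basis.

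\begin{lemma}\label{lem.bands}
For $u\in L^2(\mX)$, $v\in V_j$ and $0\leq m\leq r$,
\begin{align*}
    \|AQ_ju\|_\bbH\lesssim2^{-js}E_j(u),\qquad\|v\|_{H^m}\lesssim2^{j(m+s)}\|Av\|_\bbH.
\end{align*}
If $f\in\overline\mF(\eta,K)$ and $m<\gamma$, then $\|f-P_Jf\|_{H^m}\lesssim2^{-J(\gamma-m)}$.
\end{lemma}

The conditioning in Step~1 has two roles. As in \cite{FSH}, it makes the perturbation bound valid on the whole support. In addition, its normalizing constant cancels the small-ball probability of the Gaussian process, which would otherwise cost a logarithm.

\begin{lemma}\label{lem.mass}
For each $(\eta,K)$ there are constants $C,K'$ such that, for all large $n$, all $f^*\in\mF(\eta,K)$ and all $N\in\{1,\dots,n\}$, some model $M$ with $\nu(M)\geq n^{-C}$ has the following properties.
\begin{itemize}
\item[(i)] With probability at least $e^{-CN}$, the functions $G^M$ and $f^*$ are $N$-close in $\overline\mF(\eta,K')$.
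\item[(ii)] There are at most $e^{CN}$ functions such that each realization of $G^M$ is $N$-close in $\overline\mF(\eta,K')$ to one of them.
\end{itemize}
\end{lemma}

\section{Main results}\label{sec.main}

For $0\leq m<\gamma$ and with the indices from \eqref{eq.effective}, define
\begin{align}\label{eq.rate}
    \frakr_n=\frakr_n(\eta,s,m):=\max_{i=0,\dots,q}n^{-\frac{\gamma_i-m}{2\gamma_i+2s+D_i}}.
\end{align}
The posterior $\Pi(\cdot|Y)$ in model \eqref{eq.model} has $\Pi$-density proportional to $\exp(n\langle Y,Af\rangle_\bbH-n\|Af\|_\bbH^2/2)$. We leave aside the case $s=m=0$, which is the regression problem of \cite{SH,FSH}.

\begin{theorem}[Posterior contraction]\label{thm.contraction}
Assume \eqref{eq.smoothing} and let $\Pi$ be the prior \eqref{eq.prior}. For every composition structure $\eta$, every $K>0$ and every $m\in[0,\gamma)$ with $s+m>0$, there is a constant $C$ such that, for all large $n$,
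\begin{align*}
    \sup_{f^*\in\mF(\eta,K)}\E_{f^*}\int\|f-f^*\|_{H^m}^2\,\Pi(df|Y)\leq C\,\frakr_n(\eta,s,m)^2.
\end{align*}
\end{theorem}

By Markov's inequality the posterior contracts at rate $\frakr_n$, and by Jensen's inequality the posterior mean has risk at most $C\frakr_n^2$. The same posterior works for all depths, widths, active sets, radii, smoothness indices up to $\beta_+$, and losses.

The form of the rate can be read off from Lemma~\ref{lem.stability}. Set
\begin{align}\label{eq.pkappa}
    p:=\max_i\frac{D_i+2s+2m}{\gamma_i-m},\qquad\kappa:=m+\frac{2(s+m)}{p}.
\end{align}
Then $\frakr_n=n^{-1/(2+p)}$. Moreover $D_i\leq p(\gamma_i-\kappa)$ for all $i$, with equality for some $i$. Hence $0<\kappa<\gamma$ and $p(\kappa)=p$. A budget $N$ in band $j$ produces an $H^m$-bias of order at most $2^{j(m-\kappa)}N^{-1/p}$ and a stochastic error of order $2^{j(m+s)}\sqrt{N/n}$. Both equal $\frakr_n$ for $N=n\frakr_n^22^{-2j(s+m)}$. High bands should therefore be fitted with smaller budgets than low bands, and the hyperpriors \eqref{eq.weights} allow the posterior to make this choice band by band.

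\section{On the optimality of the contraction rates}\label{sec.optimal}

For the lower bound we assume, as in Theorem~3 of \cite{SH}, that
\begin{align}\label{eq.width}
    t_i\leq\min(d_0,\dots,d_{i-1})\quad\text{for all } i\geq1.
\end{align}
The next lemma exhibits, for each layer, a large family of compositions whose differences oscillate at a prescribed frequency.

\begin{lemma}\label{lem.packing}
Assume \eqref{eq.width}, let $0\leq m<\gamma$, and let $K$ be sufficiently large. For every $i$ and all large $\Lambda$, there is a set $\mP\subseteq\mF(\eta,K)$ with $\log|\mP|\gtrsim\Lambda^{D_i}$ such that, for distinct $f,f'\in\mP$,
\begin{align*}
    \|f-f'\|_{H^m}\gtrsim\Lambda^{m-\gamma_i},\qquad\|f-f'\|_{H^{-s}}\lesssim\Lambda^{-s-\gamma_i}.
\end{align*}
\end{lemma}

\begin{theorem}[Minimax rate]\label{thm.minimax}
Assume \eqref{eq.smoothing} and \eqref{eq.width}, let $0\leq m<\gamma$ with $s+m>0$, and let $K$ be sufficiently large. In model \eqref{eq.model}, as $n\to\infty$,
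\begin{align*}
    \inf_{\wh f}\ \sup_{f^*\in\mF(\eta,K)}\E_{f^*}\|\wh f-f^*\|_{H^m}^2\asymp\frakr_n(\eta,s,m)^2,
\end{align*}
where the infimum is over all estimators.
\end{theorem}

The same lemmas identify $p(m)$ as an entropy exponent.

\begin{corollary}\label{cor.entropy}
Assume \eqref{eq.width}, let $0<m<\gamma$, and let $K$ be sufficiently large. Then $\log\mN(\delta,\mF(\eta,K),\|\cdot\|_{H^m})\asymp\delta^{-p(m)}$ as $\delta\to0$.
\end{corollary}

\section{Examples of inverse problems}\label{sec.examples}

\subsection{Deconvolution and tomography}

Convolution with a kernel whose Fourier transform has modulus comparable to $(1+|\xi|)^{-s}$ satisfies \eqref{eq.smoothing} with $\bbH=L^2(\R^d)$. For $d\geq2$, so do the Radon transform, with $s=(d-1)/2$, and the X-ray transform, with $s=1/2$, see Theorem~II.5.1 in \cite{Natterer}. Theorems~\ref{thm.contraction} and~\ref{thm.minimax} apply to all of them.

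Consider, for instance, the structure $\bd=(d,d,1,1)$, $\bt=(1,d,1)$ of a generalized additive model. The middle layer is linear, so $\beta_1$ can be taken as large as we wish. If $\beta=\beta_0\wedge\beta_2\geq1$, the rate is the one-dimensional rate $n^{-(\beta-m)/(2\beta+2s+1)}$.

\subsection{Random design and estimation of derivatives}

Let $\mu$ be a known probability measure and $\bbH=L^2(\mu)$. Suppose that we observe
\begin{align}\label{eq.design}
    Y_i=(Af^*)(X_i)+\xi_i,\qquad i=1,\dots,n,
\end{align}
where $X_i\sim\mu$, the $\xi_i$ are standard normal, and all these variables are independent. If $A$ is the identity and $\mu$ has a density on $\mX$ that is bounded away from zero and infinity, then \eqref{eq.smoothing} holds with $s=0$. The choice $m=1$ then amounts to estimating a composite regression function together with its gradient.

\begin{theorem}\label{thm.design}
Assume \eqref{eq.smoothing}, and that $\|Af\|_\infty\leq B$ for a known $B$ and all $f:\mX\to[0,1]$. In model \eqref{eq.design} there is an estimator $\wh f$, not depending on $\eta$, $K$ or $m$, such that
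\begin{align*}
    \sup_{f^*\in\mF(\eta,K)}\E_{f^*}\|\wh f-f^*\|_{H^m}^2\lesssim\frakr_n(\eta,s,m)^2
\end{align*}
for all $\eta,K,m$ as in Theorem~\ref{thm.contraction}. Theorem~\ref{thm.minimax} holds in this model as well.
\end{theorem}

The estimator draws candidates from the DGPs of Step~1 and selects one of them in each band.

\subsection{The Schr\"odinger equation}

Let $\mO$ be a bounded open domain with smooth boundary that contains $\mX$. Fix a bounded background potential $v_0\geq0$ and a smooth function $g>0$ on $\partial\mO$. For $f:\mX\to[0,1]$, extended by zero, let $u_f$ solve
\begin{align*}
    \Delta u=(v_0+f)u\ \text{ in }\mO,\qquad u=g\ \text{ on }\partial\mO.
\end{align*}
We observe $Y_i=u_{f^*}(X_i)+\xi_i$ as in \eqref{eq.design}, with $\mu$ uniform on $\mO$. This nonlinear problem is studied for Sobolev classes in \cite{NGW} and, in a different parametrization, for composition classes in \cite{AD}.

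\begin{theorem}\label{thm.schroedinger}
There is an estimator $\wh f$, not depending on $\eta$ or $K$, such that for all $\eta$ and $K$,
\begin{align*}
    \sup_{f^*\in\mF(\eta,K)}\E_{f^*}\|\wh f-f^*\|_{L^2}^2\lesssim\frakr_n(\eta,2,0)^2=\max_in^{-\frac{2\gamma_i}{2\gamma_i+4+D_i}}.
\end{align*}
If \eqref{eq.width} holds and $K$ is sufficiently large, this is the order of the minimax risk.
\end{theorem}

The proof uses that $u_f$ is an affine function of the product $fu_f$. Reductions of this type are developed in \cite{KSV}.

\section{Interaction of layers, stability estimates and limitations}\label{sec.discussion}

To see where $D_i$ comes from, take $f=h_1\circ h_0$ with a real-valued $h_0$ on $\mX$ and $1\leq\beta_1<\beta_0$. The outer function can be a wave of frequency $\Lambda$ and amplitude $\Lambda^{-\beta_1}$. Starting from $h_0(x)=x_1$, a change of size $1/\Lambda$ in the inner function shifts the phase of this wave by a fixed amount. Such changes can be made independently on $\Lambda^{d/\beta_0}$ cells. The outer layer then behaves as if it had $d/\beta_0$ variables.

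A common approach to inverse problems first bounds the prediction error and then applies a modulus of continuity \cite{KS,AD}. Starting from the regression rate and interpolating between $H^{-s}$ and $C^\gamma$, it yields the exponent
\begin{align}\label{eq.route}
    \frac{1}{2+p(0)}\cdot\frac{\gamma-m}{\gamma+s}.
\end{align}
Since $D_i\leq p(0)\gamma_i$, we have $2\gamma_i+2s+D_i<(2+p(0))(\gamma_i+s)$ whenever $s>0$. Thus \eqref{eq.route} is then strictly smaller than the exponent in \eqref{eq.rate}. In the two-layer example with $d=8$, $\beta_0=4$, $\beta_1=1$, $s=1$ and $m=0$, this approach gives $n^{-1/8}$. The two layers taken separately have the rates $n^{-2/9}$ and $n^{-1/5}$. The minimax rate is $n^{-1/6}$.

Several questions remain. Without \eqref{eq.width} our upper bounds hold, but we do not claim that they are sharp. The estimators in Theorems~\ref{thm.design} and~\ref{thm.schroedinger} are not posterior means. Forward maps that lack a two-sided bound like \eqref{eq.smoothing} are not covered, and this includes Darcy's problem, the other example in \cite{AD}. We do not know whether a single DGP, without the splitting into bands, can attain \eqref{eq.rate}. Finally, we make no claim that these procedures can be computed efficiently.

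\appendix
\section{Proofs}

\subsection{Proofs for Section~\ref{sec.model}}

We use three standard facts on H\"older norms, see Appendix~A of \cite{Hormander}. H\"older exponents not exceeding one multiply under composition. For $u\geq1$, a composition of maps with bounded $C^u$-norms has bounded $C^u$-norm. Finally,
\begin{align}\label{eq.interp}
    \|g\|_{C^\theta}\lesssim\|g\|_\infty^{1-\theta/\beta}\|g\|_{C^\beta}^{\theta/\beta},\qquad0<\theta\leq\beta.
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem.stability}]
Put $b:=\gamma/a=\min_i(\beta_i\vee1)$. Either some $\beta_i\leq1$, and then $b=1$ and $\gamma=a$, or else $a=1$ and $\gamma=b=\min_i\beta_i$. In both cases $\|f\|_{C^\gamma}\lesssim1$, and $E_j(f)\lesssim2^{-j\gamma}$ follows from \eqref{eq.local}.

For the other bounds we exchange one layer at a time. We may thus assume that
\begin{align*}
    f=U\circ h_k\circ\Phi,\qquad\wt f=U\circ\wt h_k\circ\Phi,
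\end{align*}
where $\Phi$ is the composition of the layers before $k$ and $U$ that of the layers after $k$. Write
\begin{align*}
    \delta:=N^{-\beta_k/t_k},\qquad\rho:=2^{-ja},\qquad w_i(\kappa'):=2^{-j\kappa'}N^{-(\gamma_i-\kappa')/D_i}.
\end{align*}
Since $U$ is $\alpha_k$-H\"older, $\|f-\wt f\|_\infty\lesssim\delta^{\alpha_k}\leq N^{-1/p(0)}$, which completes \eqref{eq.stab_basic}. Next,
\begin{align*}
    \min_\pm w_i(\kappa\pm\eps)=w_i(\kappa)2^{-\eps|j-(\log_2N)/D_i|},\qquad w_i(\kappa)\leq2^{-j\kappa}N^{-1/p(\kappa)}.
\end{align*}
For \eqref{eq.stab} it therefore suffices to show, for small $\eps$ with $\kappa\pm\eps\in(0,\gamma)$, that
\begin{align}\label{eq.goal}
    E_j(f-\wt f)\lesssim\sum_i\min_\pm w_i(\kappa\pm\eps).
\end{align}

\textit{Case 1: $\beta_i\leq1$ for some $i\geq k$.} Then $\gamma_i=\gamma=a$, and $D_i\geq at_k/(\beta_k\alpha_k)$ by \eqref{eq.effective} and \eqref{eq.identity}. The bounds already proved give $E_j(f-\wt f)\lesssim\delta^{\alpha_k}\leq w_i(0)$ and $E_j(f-\wt f)\lesssim2^{-ja}=w_i(a)$. As $\log w_i$ is affine, \eqref{eq.goal} follows.

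\textit{Case 2: $\beta_i>1$ for all $i\geq k$.} Now $a_k=a$, and $\gamma_i=a\beta_i$ for $i\geq k$. If $k<q$, let $i>k$ be an index with the smallest $\beta_i$ and put $u:=\beta_i$. Then $u\geq b$, $u>1$ and $\|U\|_{C^u}\lesssim1$. We claim that for any $\theta,\theta'\in(0,b]$,
\begin{align}\label{eq.claim}
    E_j(f-\wt f)\lesssim\rho^\theta\delta^{1-\theta/\beta_k}+\rho^{\theta'}\delta^{(u-\theta')\wedge1},
\end{align}
where the second term is omitted if $k=q$.

For $j=0$ this follows from $\|f-\wt f\|_\infty\lesssim\delta$. For $j\geq1$, fix a cube $B$ as in \eqref{eq.local}. Let $e_l(w)$ be the uniform distance on $B$ from $w$ to the polynomials of degree at most $\beta_+^l$. If $w$ has oscillation $\lesssim\rho$ on $B$ and $0<\sigma\leq\beta_+$, then
\begin{align}\label{eq.chain}
    e_{l+1}(\phi\circ w)\lesssim\|\phi\|_{C^\sigma}\big(\rho^\sigma+e_l(w)\big).
\end{align}
Indeed, replace $\phi$ by its Taylor polynomial at one value of $w$, and then replace $w$ by its best approximation. The first step costs a multiple of $\|\phi\|_{C^\sigma}\rho^\sigma$. For the second, the Taylor polynomial has Lipschitz constant $\lesssim\|\phi\|_{C^\sigma}$ within bounded distance of its centre.

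The map $\Phi$ has oscillation $\lesssim\rho$ on $B$, and $e_1(\Phi)\lesssim\rho^b$. To see the latter, approximate by a constant if $b=1$ and by a Taylor polynomial if $b>1$. By \eqref{eq.chain}, the maps $G:=h_k\circ\Phi$ and $\wt G:=\wt h_k\circ\Phi$ satisfy $e_2(G)+e_2(\wt G)\lesssim\rho^b$. They also have oscillation $\lesssim\rho$. For $H:=G-\wt G$, \eqref{eq.chain} and \eqref{eq.interp} give
\begin{align}\label{eq.H}
    \|H\|_\infty\lesssim\delta,\qquad e_2(H)\lesssim\rho^\theta\delta^{1-\theta/\beta_k}.
\end{align}
This proves \eqref{eq.claim} if $k=q$. For $k<q$, define $\Gamma(x,y):=\int_0^1\nabla U(y+z(x-y))\,dz$, so that
\begin{align*}
    U(x)-U(y)=\Gamma(x,y)\cdot(x-y),\qquad\|\Gamma\|_{C^{u-1}}\lesssim1.
\end{align*}
Let $P$ and $P_H$ be best approximations of $\wt G$ and $H$ on $B$ of degree at most $\beta_+^2$. Note that $|P_H|\lesssim\delta$ on $B$.

Suppose first that $\delta\leq\rho$. We have $f-\wt f=\Gamma(G,\wt G)\cdot H$, and $e_3(\Gamma(G,\wt G))\lesssim\rho^{u-1}+\rho^b$ by \eqref{eq.chain}. The product of the best approximations of the two factors has degree at most $2\beta_+^3\leq r$. On $B$, its distance from $f-\wt f$ is at most a multiple of
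\begin{align*}
    e_2(H)+\delta\rho^{u-1}+\delta\rho^b.
\end{align*}
The last two terms are at most $\rho^{\theta'}\delta^{(u-\theta')\wedge1}$. This is clear for $\delta\rho^b$, and for $\delta\rho^{u-1}$ if $\theta'\leq u-1$. Otherwise the ratio of $\delta\rho^{u-1}$ to this bound is $(\delta/\rho)^{1-u+\theta'}\leq1$.

Suppose now that $\delta>\rho$. By \eqref{eq.H} with $\theta=b$, the polynomials $P$ and $P+P_H$ are within $C\rho^b$ of $\wt G$ and $G$, so they have oscillation $\lesssim\rho$. Thus \eqref{eq.chain} gives $e_3(U\circ P)+e_3(U\circ(P+P_H))\lesssim\rho^u$. Furthermore,
\begin{align*}
    f-\wt f=\ &U\circ(P+P_H)-U\circ P+\Gamma(G,P+P_H)\cdot(H-P_H)\\
    &+\big[\Gamma(G,P+P_H)-\Gamma(\wt G,P)\big]\cdot(\wt G-P).
\end{align*}
The arguments of $\Gamma$ in the bracket differ by $(H,P_H)=O(\delta)$. Therefore
\begin{align*}
    e_3(f-\wt f)\lesssim\rho^u+e_2(H)+\rho^b\delta^{(u-1)\wedge1}.
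\end{align*}
Since $\rho<\delta\leq1$ and $\theta'\leq b\leq u$, we have $\rho^u\leq\rho^{\theta'}\delta^{u-\theta'}$ and $\rho^b\leq\rho^{\theta'}\delta^{b-\theta'}$. Since $b\geq1$, we have $b-\theta'+((u-1)\wedge1)\geq(u-\theta')\wedge1$. Together with \eqref{eq.H} and \eqref{eq.local}, this proves \eqref{eq.claim}.

It remains to deduce \eqref{eq.goal}. For $\theta=\kappa'/a$, the first term in \eqref{eq.claim} equals $2^{-j\kappa'}N^{-(\gamma_k-\kappa')/(at_k)}\leq w_k(\kappa')$. For the second term take $\theta'=\kappa'/a$ with $\kappa'=\kappa\pm\eps$. If $\kappa/a>u-1$ and $\eps$ is small, this term equals $2^{-j\kappa'}N^{-(\gamma_i-\kappa')\beta_k/(at_k)}$. It is then at most $w_i(\kappa')$, because $D_i\geq at_k/\beta_k$. If $\kappa/a\leq u-1$ and $\eps$ is small, then $(u-\theta')\wedge1\geq1-\theta'/\beta_k$ because $\kappa>0$, and the term is at most $w_k(\kappa')$. The signs in $\theta$ and $\theta'$ can be chosen separately, so \eqref{eq.goal} follows.
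\end{proof}

\subsection{Proofs for Section~\ref{sec.prior}}

\begin{proof}[Proof of Lemma~\ref{lem.bands}]
Let $u'$ be the $L^2$-projection of $u$ onto $V_{j-1}$. For $\phi\in H^s$, orthogonality and \eqref{eq.JB} give $|\langle u-u',\phi\rangle|\leq E_j(u)E_j(\phi)\lesssim2^{-js}E_j(u)\|\phi\|_{H^s}$. As $Q_ju'=0$,
\begin{align*}
    \|AQ_ju\|_\bbH\leq\|A(u-u')\|_\bbH\lesssim\|u-u'\|_{H^{-s}}\lesssim2^{-js}E_j(u).
\end{align*}
For $v\in V_j$ we have $\|v\|_{L^2}^2\leq\|v\|_{H^s}\|v\|_{H^{-s}}\lesssim2^{js}\|v\|_{L^2}\|Av\|_\bbH$. A further application of \eqref{eq.JB} yields the second inequality. The two inequalities and \eqref{eq.stab_basic} imply $\|Q_jf\|_{H^m}\lesssim2^{-j(\gamma-m)}$. Hence $\sum_jQ_jf$ converges in $H^m$. Its sum is $f$, because $\|A(f-P_jf)\|_\bbH\lesssim E_{j+1}(f)\to0$ and $A$ is injective. Summing over $j>J$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.mass}]
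Let $M$ have the depth, widths, in-degrees and active sets of $f^*$, the budget $N$, and an integer radius $K_1$ to be chosen. As smoothness indices take the largest grid points $\beta_i'\leq\beta_i$. For large $n$ we have $\lceil\beta_i'\rceil=\lceil\beta_i\rceil$ and $\nu(M)\geq n^{-C}$. By independence it is enough to consider one component $g$ of $f^*$, extended periodically. Drop the layer index and write $L=N^{1/t}$, $W=W_L^t$ and $\mD=\{w\in\mT_L^t:\|w\|_{C^{\beta'}}\leq K_1\}$.

Let $\varphi$ be a Schwartz function whose Fourier transform is even, real, supported in $[-1,1]^t$ and equal to one on $[-\frac12,\frac12]^t$. Put $\varphi_L=L^t\varphi(L\,\cdot)$. Then $g_L:=g*\varphi_L$ lies in $\mT_L^t$, $\|g_L\|_{C^\beta}\lesssim1$, and Taylor's formula gives $\|g-g_L\|_\infty\lesssim L^{-\beta}$. Bernstein's inequality states that $\|w\|_{C^\beta}\lesssim L^\beta\|w\|_\infty$ on $\mT_L^t$. Since also $\|w\|_{C^{\beta'}}\leq2\|w\|_{C^\beta}$, we can fix $K_1$, independently of $n$ and $N$, such that
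\begin{align}\label{eq.inside}
    \{w\in\mT_L^t:\|w-g_L\|_\infty\leq L^{-\beta}\}\subseteq\mD.
\end{align}

We next check that $\mD$ is bounded in $C^\beta$. Let $v$ be a derivative of order $l=\lceil\beta\rceil-1$ of some $w\in\mD$, and put $\theta=\beta-l$ and $\theta'=\beta'-l$. From $v=v*\varphi_{2L}$ and $\int\nabla\varphi=0$ we get $\|\nabla v\|_\infty\lesssim L^{1-\theta'}$. Thus
\begin{align*}
    |v(x)-v(y)|\lesssim\min\big(|x-y|^{\theta'},L^{1-\theta'}|x-y|\big)\leq L^{\theta-\theta'}|x-y|^\theta,
\end{align*}
and $L^{\theta-\theta'}\leq n^{\beta_+/n}\lesssim1$.

A ball in $C^\beta([0,2\pi]^t)$ has supremum norm entropy $\lesssim\delta^{-t/\beta}$ at radius $\delta$, see Theorem~2.7.1 in \cite{VW}. Hence $\mD$ is covered by $e^{CN}$ supremum norm balls of radius $L^{-\beta}=N^{-\beta/t}$ with centres in $\mD$. This proves (ii).

For $w\in\mT_L^t$, the Cameron--Martin formula and Anderson's inequality (Chapter~2 in \cite{GN}) give
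\begin{align*}
    e^{-\|w\|_\infty^2/2}\,\P(\|W\|_\infty\leq L^{-\beta})\leq\P(\|W-w\|_\infty\leq L^{-\beta})\leq\P(\|W\|_\infty\leq L^{-\beta}).
\end{align*}
Apply the left inequality to $g_L$ and the right one to the centres of the covering. By \eqref{eq.inside},
\begin{align*}
    \P\big(\|W-g_L\|_\infty\leq L^{-\beta}\,\big|\,W\in\mD\big)\geq e^{-\|g_L\|_\infty^2/2-CN}.
\end{align*}
On this event $\|W-g\|_\infty\lesssim N^{-\beta/t}$, and (i) follows.
\end{proof}

\subsection{Proofs for Section~\ref{sec.main}}

We first treat a single band, by the testing method of \cite{GGV}.

\begin{lemma}\label{lem.oneband}
Let $Y=\theta^*+n^{-1/2}Z$, with $Z$ standard normal in a Euclidean space, and let $\tau\geq1$. Consider a prior $\Pi=\pi_0\delta_0+\sum_M\pi(M)\Pi_M$, where $\pi(M)=\nu(M)^2e^{-\Psi(M)-\tau}$ for a probability $\nu$. Suppose that each $\Pi_M$ is carried by at most $e^{\Psi(M)}$ closed balls of radius $\sqrt{\Psi(M)/n}$. If $T>0$ satisfies
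\begin{align}\label{eq.T}
    \Pi\big(|\theta-\theta^*|\leq\sqrt{T/n}\big)\geq e^{-T}/2,
\end{align}
then $\E\,\Pi\big(|\theta-\theta^*|>16\sqrt{T/n}\,\big|\,Y\big)\leq7e^{-\tau/8}$.
\end{lemma}

\begin{proof}
Let $\mA=\{|\theta-\theta^*|>16\sqrt{T/n}\}$ and $S=T\vee(\tau/4)$. Apply Jensen's inequality to the prior restricted to the ball in \eqref{eq.T}. It shows that the integrated likelihood ratio with respect to $\theta^*$ is at least $\frac12e^{-3T/2+\xi}$, where $\xi$ is centred normal with variance at most $T$. Since $\P(\xi<-S)\leq e^{-S/2}$, every test $\phi$ satisfies
\begin{align}\label{eq.testing}
    \E\,\Pi(\mA|Y)\leq e^{-S/2}+\E_{\theta^*}\phi+2e^{5S/2}\int_\mA\E_\theta(1-\phi)\,\Pi(d\theta).
\end{align}

Let $T\leq\tau/4$. The ball in \eqref{eq.T} then has mass larger than $e^{-\tau}\geq1-\pi_0$, so it contains zero. Therefore $\Pi(\mA)\leq e^{-\tau}=e^{-4S}$, and \eqref{eq.testing} with $\phi=0$ gives the claim.

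Let $T>\tau/4$. The models with $\pi(M)<e^{-6T}$ have total mass at most $e^{-3T}\sum_M\sqrt{\pi(M)}\leq e^{-3T}$. There are at most $e^{6T}$ other models, and they satisfy $\Psi(M)\leq6T$. Together with the atom at zero, they are carried by at most $2e^{12T}$ balls of radius $\sqrt{6T/n}$. A ball of this kind that meets $\mA$ has distance at least $(16-2\sqrt6)\sqrt{T/n}$ from $\theta^*$. It can be tested against $\theta^*$ by a half-space, with both error probabilities at most $\exp(-(16-2\sqrt6)^2T/8)\leq e^{-15T}$. With $\phi$ the maximum of these tests, the right side of \eqref{eq.testing} is at most
\begin{align*}
    e^{-T/2}+2e^{-3T}+2e^{5T/2}\big(e^{-3T}+e^{-15T}\big)\leq7e^{-T/2},
\end{align*}
which is less than $7e^{-\tau/8}$.
\end{proof}

For the upper bounds in the theorems, $p$ and $\kappa$ are given by \eqref{eq.pkappa}, and $\omega_j$ is defined with this $\kappa$. We take $\eps\leq\min_iD_i/p$, which makes $\omega_j$ nonincreasing on $(0,\infty)$.

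\begin{lemma}\label{lem.sum}
There are integers $1\leq N_j\leq n\frakr_n^2+1$ such that the numbers
\begin{align*}
    b_j:=\min\Big\{2^{-j(\gamma-m)},\ 2^{jm}\omega_j(N_j)+2^{j(m+s)}\sqrt{(N_j+\tau)/n}\Big\}
\end{align*}
satisfy $\sum_{j\geq0}b_j\lesssim\frakr_n$.
\end{lemma}

\begin{proof}
For real $j$, put $x_j:=n\frakr_n^22^{-2j(s+m)}$. Since $n\frakr_n^2=\frakr_n^{-p}$,
\begin{align*}
    2^{j(m-\kappa)}x_j^{-1/p}=2^{j(m+s)}\sqrt{x_j/n}=\frakr_n.
\end{align*}
The function $j\mapsto j-(\log_2x_j)/D_i$ is affine with slope at least one. Let $j_i$ be its zero and $\sigma_j:=\min_i|j-j_i|$. Set
\begin{align*}
    y_j:=x_j2^{-\eps p\sigma_j/4},\qquad N_j:=\lceil y_j\rceil.
\end{align*}
As $\eps p\leq D_i$, we have $|j-(\log_2y_j)/D_i|\geq\sigma_j/2$ for all $i$. Consequently,
\begin{align*}
    2^{jm}\omega_j(N_j)\leq2^{jm}\omega_j(y_j)\leq(q+1)\frakr_n2^{-\eps\sigma_j/4},\qquad2^{j(m+s)}\sqrt{y_j/n}=\frakr_n2^{-\eps p\sigma_j/8}.
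\end{align*}
Both bounds sum over $j$ to $O(\frakr_n)$. Since $N_j\leq y_j+\tau$, what is left of $\sum_jb_j$ is at most
\begin{align*}
    \sum_j\min\big\{2^{-j(\gamma-m)},2^{j(m+s)}\sqrt{2\tau/n}\big\}\lesssim(\tau/n)^{\frac{\gamma-m}{2\gamma+2s}},
\end{align*}
where we used $s+m>0$. This is $o(\frakr_n)$, because a layer with $\gamma_i=\gamma$ has $D_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.contraction}]
Write $\theta_j=AQ_jG_j$ and $\theta_j^*=AQ_jf^*$. The prior and the likelihood both factorize over $j$. The posterior of $\theta_j$ is therefore that of Lemma~\ref{lem.oneband} in the space $\bbH_j$. We verify \eqref{eq.T} in two ways.

First, the atom at zero has mass at least $1/2$, and $\|\theta_j^*\|_\bbH\lesssim2^{-j(s+\gamma)}$ by Lemmas~\ref{lem.stability} and~\ref{lem.bands}. So \eqref{eq.T} holds with $T=Cn2^{-2j(s+\gamma)}$.

Second, take the model $M$ from Lemma~\ref{lem.mass} with $N=N_j$. By Lemmas~\ref{lem.stability} and~\ref{lem.bands}, the images under $AQ_j$ of two $N_j$-close functions are within $C2^{-js}\omega_j(N_j)$ of each other. Part (ii) of Lemma~\ref{lem.mass} gives $\Psi_j(M)\lesssim N_j+n2^{-2js}\omega_j(N_j)^2$. Part (i) gives
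\begin{align*}
    \Pi\big(\|\theta_j-\theta_j^*\|_\bbH\leq C2^{-js}\omega_j(N_j)\big)\geq n^{-2C}e^{-\Psi_j(M)-\tau-CN_j}.
\end{align*}
So \eqref{eq.T} also holds with $T=C(N_j+\tau+n2^{-2js}\omega_j(N_j)^2)$, for a larger $C$.

The smaller of these two values satisfies $2^{j(m+s)}\sqrt{T/n}\lesssim b_j$. By Lemmas~\ref{lem.bands}, \ref{lem.oneband} and~\ref{lem.sum}, outside a set of expected posterior mass at most $7(J+1)e^{-\tau/8}$,
\begin{align*}
    \|f-f^*\|_{H^m}\lesssim\sum_{j\leq J}2^{j(m+s)}\|\theta_j-\theta_j^*\|_\bbH+2^{-J(\gamma-m)}\lesssim\frakr_n.
\end{align*}
Every draw has $\|G_j\|_\infty\leq n$, and hence $\|f\|_{H^m}\lesssim nJ2^{Jm}\leq\exp(C\log^2n)$ by Lemma~\ref{lem.bands}. Since $\tau=\log^3n$, the exceptional set contributes less than any power of $1/n$.
\end{proof}

\subsection{Proofs for Section~\ref{sec.optimal}}

\begin{proof}[Proof of Lemma~\ref{lem.packing}]
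It suffices to construct $\mP$ with $\log|\mP|\gtrsim\Lambda^D$ in two situations:
\begin{itemize}
\item[(I)] $k=i$ and $D=a_it_i$;
\item[(II)] $k<i$, $\beta_\ell>1$ for all $k\leq\ell<i$, and $D=a_kt_k/\beta_k$.
\end{itemize}
Indeed, in the remaining case $D_i=a_kt_k/(\beta_k\vee1)$ and there is a first $\ell\in[k,i)$ with $\beta_\ell\leq1$. The pair $(k,\ell)$ is then of type (I) or (II), with $D=D_i$. Since $\gamma_\ell=a\leq\gamma_i$, we can take the family for this pair and multiply its last layer by $\Lambda^{\gamma_\ell-\gamma_i}\leq1$.

In both situations $a_k=a_i$. Put $t=t_k$ and $L=\lceil\Lambda^{a_k}\rceil$. Components of layers that are not specified below are set to zero.

\textit{Layers before $k$.} Set $L_k=L$. For $\ell=k-1,\dots,0$, let $n_\ell$ be the largest odd integer not exceeding $L_{\ell+1}^{1/(\beta_\ell\wedge1)-1}$, and put $L_\ell=n_\ell L_{\ell+1}$. Then $L_0\asymp\Lambda$. Let $z_\ell:[0,1]\to[0,1]$ fix the points of the grid $\Z/L_{\ell+1}$ and traverse each interval of this grid $n_\ell$ times, back and forth at constant speed.

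If $\beta_\ell\geq1$, then $z_\ell$ is the identity. If $\beta_\ell<1$, then $L_\ell^{\beta_\ell}\leq L_{\ell+1}$. Distinguishing whether $|x-y|\leq1/L_\ell$ or not, we find
\begin{align*}
    |z_\ell(x)-z_\ell(y)|\leq\min\big\{n_\ell|x-y|,\ |x-y|+2/L_{\ell+1}\big\}\leq3|x-y|^{\beta_\ell}.
\end{align*}
By \eqref{eq.width}, we may take $z_\ell(y_1),y_2,\dots,y_t$ as the first $t$ components of $h_\ell(y)$. The first $t$ inputs of layer $k$ are then $\Phi(x)=(z(x_1),x_2,\dots,x_t)$, where $z=z_{k-1}\circ\dots\circ z_0$. The map $z$ preserves Lebesgue measure and sends each interval of the grid $\Z/L_0$ affinely onto an interval of the grid $\Z/L$.

\textit{Layers $k$ to $i$.} Let $r'\geq r$ be an integer to be chosen, and let $\psi=\psi_0^{(r')}$ for a nonzero $\psi_0\in C_c^\infty((\frac14,\frac12))$, scaled so that $\|\psi\|_\infty\leq1$. The hypotheses are indexed by binary arrays $\lambda=(\lambda_\iota)$, $\iota\in\{0,\dots,R-1\}^t$.

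In situation (I), let $R=L$ and
\begin{align*}
    F_\lambda(y)=\sum_\iota\lambda_\iota\prod_{l=1}^t\psi(Ly_l-\iota_l).
\end{align*}
The first component of $h_i$ is $L^{-\beta_i}(1+F_\lambda)/2$.

In situation (II), let $R=\lfloor L^{1/\beta_k}\rfloor$ and let $w$ be the $1$-periodic extension of $\psi$. Fix $\chi\in C_c^\infty((0,1)^t)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[\frac14,\frac34]^t$, and put
\begin{align*}
    \chi_\lambda(y)=\sum_\iota\lambda_\iota\chi(Ry-\iota),\qquad F_\lambda(y)=w\big(Ly_1-\chi_\lambda(y)/4\big).
\end{align*}
The first component of $h_k$ is $\frac14+\frac12y_1-\chi_\lambda(y)/(8L)$. The layers strictly between $k$ and $i$ pass on their first coordinate. The first component of $h_i$ is $L^{-\beta_i}(1+w(2Ly_1-L/2))/2$.

In both situations these components take values in $[0,1]$, and their H\"older norms are bounded uniformly in $L$ and $\lambda$. For $h_k$ in (II) this uses $R^{\beta_k}\leq L$. The first output of layer $i$ is $L^{-\beta_i}(1+F_\lambda\circ\Phi)/2$, and $R^t\asymp\Lambda^D$.

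\textit{Layers after $i$.} Suppose that the first input of layer $\ell>i$ lies in $[0,c_\ell]$, starting with $c_{i+1}=L^{-\beta_i}$. As first component of $h_\ell$ take $y_1$ if $\beta_\ell\geq1$, and $c_\ell^{\beta_\ell-1}\min(y_1,c_\ell)$ if $\beta_\ell<1$. This function has $C^{\beta_\ell}$-norm at most one and maps $[0,c_\ell]$ linearly onto $[0,c_{\ell+1}]$, where $c_{\ell+1}=c_\ell^{\beta_\ell\wedge1}$. For large $K$ we have thus obtained members
\begin{align*}
    f_\lambda=\tfrac12L^{-\beta_i\alpha_i}(1+F_\lambda\circ\Phi)
\end{align*}
of $\mF(\eta,K)$, with $L^{-\beta_i\alpha_i}\asymp\Lambda^{-\gamma_i}$.

\textit{Cancellation.} We claim that for all $\lambda$, all $\iota_1\in\{0,\dots,L-1\}$ and all $y'=(y_2,\dots,y_t)$,
\begin{align}\label{eq.moments}    \Big|\int_0^1F_\lambda\Big(\frac{\iota_1+v}{L},y'\Big)v^l\,dv\Big|\lesssim\Lambda^{-r},\qquad l=0,\dots,r-1.
\end{align}
In situation (I) the integrals vanish. In situation (II) the integrand is $\psi(v-\phi(v))v^l$, where $\phi(v)=\chi_\lambda((\iota_1+v)/L,y')/4$, and it is supported in $(\frac14,\frac34)$. With $\sigma:=R/L\leq L^{1/\beta_k-1}$, the derivatives of $\phi$ satisfy $|\phi^{(e)}|\leq C_e\sigma^e$ for $e\geq 1$.

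For large $L$, the map $v\mapsto v-\phi(v)$ has an inverse $\vartheta$ on $\R$. The function $x\mapsto\sigma\vartheta(x/\sigma)$ is the inverse of $x\mapsto x-\sigma\phi(x/\sigma)$, which has first derivative at least $1/2$ and bounded derivatives of every positive order. Hence $|\vartheta^{(e)}|\leq C_e'\sigma^{e-1}$ for $e\geq1$. On $[0,1]$ this also holds for $e=0$. A change of variables, integration by parts and Leibniz' rule give
\begin{align*}
    \int\psi(v-\phi(v))v^l\,dv=\frac{(-1)^{r'}}{l+1}\int\psi_0(x)\,\big(\vartheta^{l+1}\big)^{(r'+1)}(x)\,dx=O(\sigma^{r'-l}).
\end{align*}
Choosing $r'$ with $(r'-r)(1-1/\beta_k)\geq r/a_k$ proves \eqref{eq.moments}.

Let $g\in H^r$. Let $g_0$ be its $L^2$-projection, in the variable $x_1$ only, onto the piecewise polynomials of degree less than $r$ on the grid $\Z/L_0$. Then $\|g-g_0\|_{L^2}\lesssim\Lambda^{-r}\|g\|_{H^r}$. The map $z$ is affine on each interval of this grid. So \eqref{eq.moments} and the equivalence of norms on polynomials give $|\langle F_\lambda\circ\Phi,g_0\rangle|\lesssim\Lambda^{-r}\|g_0\|_{L^1}$. Since $|F_\lambda|\leq1$, it follows that $\|F_\lambda\circ\Phi\|_{H^{-r}}\lesssim\Lambda^{-r}$. Interpolation with $L^2$ yields
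\begin{align}\label{eq.negative}
    \|f_\lambda-f_{\lambda'}\|_{H^{-s'}}\lesssim\Lambda^{-s'-\gamma_i},\qquad0\leq s'\leq r.
\end{align}

\textit{Separation.} Each cell on which $\lambda$ and $\lambda'$ differ contributes at least $cR^{-t}$ to $\|F_\lambda-F_{\lambda'}\|_{L^2}^2$. This is clear in situation (I). In situation (II), the difference equals $\pm(w(Ly_1-\frac14)-w(Ly_1))$ on the central part of the cell, which is a fixed nonzero periodic profile with period $1/L=o(1/R)$.

By the Varshamov--Gilbert bound, there are $\exp(cR^t)$ arrays with mutual Hamming distances at least $R^t/8$. Let $\mP$ consist of the corresponding $f_\lambda$. Because $\Phi$ preserves the uniform distribution, distinct $f,f'\in\mP$ satisfy
\begin{align*}
    \Lambda^{-2\gamma_i}\lesssim\|f-f'\|_{L^2}^2\leq\|f-f'\|_{H^m}\|f-f'\|_{H^{-m}}.
\end{align*}
The lemma follows from \eqref{eq.negative} with $s'=m$ and $s'=s$.
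\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.minimax}]
The upper bound follows from Theorem~\ref{thm.contraction}. For the lower bound, fix $i$ and apply Lemma~\ref{lem.packing} with $\Lambda=C_1n^{1/(2\gamma_i+2s+D_i)}$. The Kullback--Leibler divergence between two members of $\mP$ is
\begin{align}\label{eq.KL}
    \frac n2\|Af-Af'\|_\bbH^2\lesssim n\Lambda^{-2s-2\gamma_i}=C_1^{-(2\gamma_i+2s+D_i)}\Lambda^{D_i}.
\end{align}
For large $C_1$ this is at most $\frac1{10}\log(|\mP|-1)$. By Fano's method (Theorem~2.5 in \cite{Tsybakov}), every estimator then has $H^m$-error at least $c\Lambda^{m-\gamma_i}$, with probability bounded away from zero, at some member of $\mP$. Now take the maximum over $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.entropy}]
The lower bound is contained in Lemma~\ref{lem.packing}. For the upper bound, expand $u$ into differences of successive $L^2$-projections onto the $V_j$. Then \eqref{eq.JB} gives $\|u\|_{H^m}\lesssim\sum_j2^{jm}E_j(u)$. By Lemma~\ref{lem.stability} with $\kappa=m$, functions that are $N$-close have $H^m$-distance $\lesssim N^{-1/p(m)}$. Covering each component as in the proof of Lemma~\ref{lem.mass}, for each of the finitely many choices of $\mS$, gives a net of this radius with at most $e^{CN}$ elements.
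\end{proof}

\subsection{Proofs for Section~\ref{sec.examples}}

The following selection rule combines median-of-means estimators with a comparison in the style of \cite{GL}. Put $l_n:=\lfloor e^{n/\log n}\rfloor$.

\begin{lemma}\label{lem.select}
Suppose that $Y_i=F(X_i)+\xi_i$ as in \eqref{eq.design}, with $\|F\|_\infty\leq B$. Let $\theta_0,\dots,\theta_{l_n}$ lie in a closed subspace of $L^2(\mu)$ and let $\theta^*$ be the projection of $F$ onto that subspace. Put $\pen_0=0$ and $\pen_l=C_B\sqrt{(\tau+\log(1+l))/n}$ for $l\geq1$, where $C_B$ is a suitable constant. For large $n$, there is a data-dependent index $\wh l$ such that, with probability at least $1-3e^{-\tau}$,
\begin{align*}
    \|\theta_{\wh l}-\theta^*\|_{L^2(\mu)}\leq\min_l\big\{3\|\theta_l-\theta^*\|_{L^2(\mu)}+4\pen_l\big\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\phi_{ll'}=\phi_{l'l}$ be a unit vector parallel to $\theta_l-\theta_{l'}$, and let it be zero if this difference vanishes. The variables $Y_i\phi_{ll'}(X_i)$ have mean $\langle\theta^*,\phi_{ll'}\rangle$ and variance at most $B^2+1$. For $1\leq x\leq cn$, the median-of-means estimator of a mean has error at most $C\sqrt{x/n}$ times the standard deviation, with probability at least $1-e^{-x}$, see \cite{LM}. Apply this with $x=\tau+2\log(1+l)+2\log(1+l')$. We obtain estimators $T_{ll'}=T_{l'l}$ such that, with probability at least $1-3e^{-\tau}$,
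\begin{align*}
    |T_{ll'}-\langle\theta^*,\phi_{ll'}\rangle|\leq\pen_l+\pen_{l'}\quad\text{for all } l,l'.
\end{align*}
Let $\wh l$ minimize $\crit(l):=\pen_l+\max_{l'}\{|\langle\theta_l,\phi_{ll'}\rangle-T_{ll'}|-\pen_{l'}\}$. We always have $\|\theta_l-\theta_{l'}\|\leq\crit(l)+\crit(l')$, and hence $\|\theta_{\wh l}-\theta_l\|\leq2\crit(l)$. On the above event, $\crit(l)\leq\|\theta_l-\theta^*\|+2\pen_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.design}]
The Kullback--Leibler divergence is again given by \eqref{eq.KL}, so the lower bound is unchanged.

For the upper bound, put $G^{(0)}=0$. Generate $G^{(1)},\dots,G^{(l_n)}$ independently of each other and of the data, each by drawing first $M\sim\nu$ and then $G^M$. For each $j\leq J$, let $\wh l_j$ be the index selected by Lemma~\ref{lem.select} among the $\theta_l=AQ_jG^{(l)}\in\bbH_j$. Define
\begin{align*}
    \wh f:=\sum_{j=0}^JQ_jG^{(\wh l_j)}.
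\end{align*}
For use in the next proof, we allow the regression function to be $A(f^*+\zeta)$ with $\zeta\in L^2(\mX)$, and only use that this function is bounded by $B$.

Let $N\leq n\frakr_n^2+1$. By Lemma~\ref{lem.mass}, with probability at least $1-e^{-\tau}$, one of the first $\lceil\tau n^Ce^{CN}\rceil\leq l_n$ draws is $N$-close to $f^*$. Its penalty is $\lesssim\sqrt{(N+\tau)/n}$. In band $j$, compare $\wh l_j$ with such a draw for $N=N_j$, and with $l=0$. Lemmas~\ref{lem.stability}, \ref{lem.bands} and~\ref{lem.select} give
\begin{align*}
    \|AQ_j(G^{(\wh l_j)}-f^*)\|_\bbH\lesssim2^{-j(m+s)}b_j+2^{-js}\|\zeta\|_{L^2}.
\end{align*}
By Lemmas~\ref{lem.bands} and~\ref{lem.sum}, with probability at least $1-4(J+1)e^{-\tau}$,
\begin{align}\label{eq.robust}
    \|\wh f-f^*\|_{H^m}\lesssim\frakr_n+J2^{Jm}\|\zeta\|_{L^2}.
\end{align}
The implied constant depends on $A$ only through $C_A$ and $B$. We always have $\|\wh f\|_{H^m}\lesssim nJ2^{Jm}$, so the exceptional event is negligible. Taking $\zeta=0$ proves the risk bound. The auxiliary randomness can be removed by taking the conditional expectation given the data.
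\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.schroedinger}]
We use the $W^{2,p}$-theory for the Dirichlet problem and the maximum principle, see Chapters~8 and~9 in \cite{GT}. Uniformly over potentials $0\leq v\leq\|v_0\|_\infty+1$, the Dirichlet resolvent $S_v=(\Delta-v)^{-1}$ is self-adjoint on $L^2(\mO)$ and is an isomorphism onto $H^2(\mO)\cap H_0^1(\mO)$. Uniformly over $0\leq f\leq1$, the solution $u_f$ is bounded away from zero and infinity, and is bounded in $W^{2,p'}(\mO)$ for each $p'<\infty$.

Taking $p'$ large and using the Sobolev embedding, we see that $u_f$ and $1/u_f$ are uniformly bounded multipliers on $H^2$. Let $w\in L^2(\mX)$ be extended by zero. Duality and a smooth cut-off that equals one on $\mX$ give
\begin{align}\label{eq.resolvent}
    \|S_v(u_fw)\|_{L^2(\mO)}\asymp\sup_{\phi\in H^2(\mO)\cap H_0^1(\mO)}\frac{\langle u_fw,\phi\rangle}{\|\phi\|_{H^2(\mO)}}\asymp\|u_fw\|_{H^{-2}}\asymp\|w\|_{H^{-2}}.
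\end{align}
Since $u_f-u_{f'}=S_{v_0+f}((f-f')u_{f'})$, it follows that
\begin{align}\label{eq.lipschitz}
    \|u_f-u_{f'}\|_{L^2(\mO)}\lesssim\|f-f'\|_{H^{-2}}.
\end{align}
The bound in \eqref{eq.KL} therefore holds with $s=2$, and the lower bound follows as before.

For the upper bound, split the sample into two halves and subtract from the responses the known function $u_0$, the solution for $f=0$. Generate $G^{(l)}$ as in the previous proof and let $f_l$ be its truncation to $[0,1]$. With the first half, apply Lemma~\ref{lem.select} to the candidates $u_{f_l}-u_0$ in $L^2(\mu)$, and call the selected function $\wt f$. Compare it with a draw that is $N$-close to $f^*$ for $N=\lceil n^{p(0)/(2+p(0))}\rceil$. By \eqref{eq.stab_basic} and \eqref{eq.lipschitz},
\begin{align*}
    \|u_{\wt f}-u_{f^*}\|_{L^2(\mO)}\lesssim n^{-1/(2+p(0))}
\end{align*}
outside an event of probability $\lesssim\exp(-c\log^3n)$.

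Now condition on $\wt f$ and define $Aw:=S_{v_0}(u_{\wt f}w)$. By \eqref{eq.resolvent}, this operator satisfies \eqref{eq.smoothing} with $s=2$ and a deterministic constant. The regression function is uniformly bounded and can be written as
\begin{align*}
    u_{f^*}-u_0=S_{v_0}(f^*u_{f^*})=A(f^*+\zeta),\qquad\zeta:=f^*\big(u_{f^*}/u_{\wt f}-1\big).
\end{align*}
Compute the estimator of the previous proof from the second half of the sample, with new draws. Inequality \eqref{eq.robust} with $m=0$ gives
\begin{align*}
    \|\wh f-f^*\|_{L^2}\lesssim\frakr_n+Jn^{-1/(2+p(0))}.
\end{align*}
The second term is $o(\frakr_n)$, because $p=\max_i(D_i+4)/\gamma_i>p(0)$. The exceptional events are again negligible, since $\|\wh f\|_{L^2}\lesssim nJ$.
\end{proof}

\end{document}
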